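\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\II}{\mathbb{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\setminus}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DM}{DM}

\begin{document}

\title{Completing the toric symbol one divisor at a time}
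\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

In his work on Mahler measures, Rodriguez-Villegas \cite{RV} relied on the following criterion. On the curve defined by a Laurent polynomial in two variables, the tame symbols of $\{x,y\}$ are torsion exactly when the edge polynomials are cyclotomic. Take for instance
\[
\phi=\frac{(x-1)^2(y-1)^2}{xy}.
\]
The level sets $\phi=\lambda$ all meet the boundary of $\PP^1\times\PP^1$ in the same four points, and at each point one coordinate is $1$. So every smooth level set carries a $K_2$-class. However, the surface swept out by the level sets has four nodes over $\lambda=0$, and tame symbols do not tell us whether a class extends across a node.

Now let $\phi$ be a Laurent polynomial in $n$ variables over a number field $K$, with reflexive Newton polytope. Its level sets close up to Calabi--Yau hypersurfaces $X^\lambda$ in a toric variety. Write $B$ for their base locus and $\X\to\Af^1_\lambda$ for their total space, which contains $T=\Gm^n$ as a dense open subset.

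\medskip
\noindent\underline{Question}: \emph{Does $\xi=\{x_1,\dots,x_n\}\in H^n_\M(T,\QQ(n))$ lift to $H^n_\M(\X,\QQ(n))$?}
\medskip

The main theorem of Doran and Kerr \cite[Thm.~1.7]{DK} answers yes when $n\le4$ and $\phi$ is \emph{tempered}, under side conditions depending on $n$.\footnote{Statements and numbering from \cite{DK} are those of the arXiv version.} For smooth $\X$ their proof uses a local-global spectral sequence. Most of the effort goes into singular $\X$. There they determine and resolve the singularities, separately for $n=2$ and $n=3$, and move higher Chow cycles in cone complexes until these descend. We give a single short induction which treats all these cases together and never looks at the singularities of $\X$.

\begin{thm}\label{intro}
Let $\phi$ be reflexive and tempered. Then $\xi$ lifts to $\X$
\begin{itemize}
\item for $n=2$, always;
\item for $n=3$, if each curve in which $B$ meets a toric divisor either has no loops or has totally real branches at its singular points (e.g.\ if $\phi$ is regular);
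\item for $n=4$, if $\phi$ is regular, $K$ is totally real, and the curves in which $B$ meets the toric surfaces have components rational over $K$.
\end{itemize}
\end{thm}

This contains \cite[Thm.~0.1]{DK}. It also contains every case of \cite[Thm.~1.7]{DK} but one. For $n=3$ the last hypothesis there is a choice between two conditions, (c)(i) and (c)(ii), which we recall in \S\ref{compare}. We obtain case (c)(ii) in full, but case (c)(i) only with a further assumption on loops. Some further assumption is unavoidable, because that case is false as stated.

\begin{thm}\label{counter}
The polynomial
\[
\phi=\frac{(x-1)^2-(x-1)y+y^2+y^3+z^7}{xyz}
\]
is reflexive and tempered, and satisfies hypotheses \textup{(a)}, \textup{(b)} and \textup{(c)(i)} of \cite[Thm.~1.7]{DK}. Yet no class in $H^3_\M(\X_\CC,\QQ(3))$ agrees with $\xi$ on $X^\lambda\cap T$ for all $\lambda\in\CC$.
\end{thm}

The failure is confined to finitely many fibers (Proposition \ref{generic}). The ``box'' and Ap\'ery families of \cite[\S8.5]{DK}, which rely on (c)(ii), are not affected.

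The idea behind Theorem \ref{intro} is to change the order of two operations. Instead of passing to $\X$ and then taking residues, we take residues on the toric variety, where the poles of $\xi$ form a normal crossing divisor, and pull the whole residue sequence back to $\X$. The poles can then be removed one divisor at a time. The obstruction at each step lives on a stratum of $B$, and temperedness makes it vanish on a dense open subset. It remains only to check that restriction to this subset is injective.

The tools are not new. Peeling off a normal crossing divisor by residues goes back to Deligne \cite{De}. The pulled-back groups are a motivic form of the logarithmic cohomology of Kato and Nakayama \cite{KN}; see \cite{L2,Pa,Sh} for much more general constructions. We need only their definition, in the formalism of \cite{CD}. The use of Borel's theorem for totally real fields comes from \cite{DK}, and the link between loops on a curve and $K_3$ is familiar from \cite[\S6]{As} and \cite[\S4]{DK}. Since \cite{DK}, temperedness has been studied for Minkowski polynomials by da Silva \cite{dS}, and a further criterion for $n\le3$ appears in \cite{Ke}. Ovcharenko \cite{Ov} has recently lifted $\xi$ for ``amenable'' polynomials, using the coniveau spectral sequence on a smooth total space.

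Theorem \ref{intro} is proved in \S1. Theorem \ref{counter} is proved in \S2, which is not needed for \S1.

\section{\textbf{Lifting the symbol to the total space}}

The heart of this section is Proposition \ref{key}, which has nothing to do with toric geometry. All cohomology groups, higher Chow groups and $K$-groups have rational coefficients.

\subsection{Toric and motivic data}

Let $\phi\in K[x_1^{\pm1},\dots,x_n^{\pm1}]$, $2\le n\le4$, have reflexive Newton polytope $\Delta$. As in \cite{Ba,DK}, take the toric variety of the fan over a maximal projective triangulation of the polar polytope $\Delta^\circ$. The polynomials $1$ and $\phi$ define sections $s_0$ and $s_\phi$ of the line bundle attached to $\Delta$. The first vanishes exactly on the boundary. The second vanishes at no fixed point, since the vertex coefficients of $\phi$ are nonzero.

We may therefore delete the fixed points; call the result $P$. A cone of dimension $\le3$ is unimodular, being spanned by an empty lattice simplex of dimension $\le2$ in a facet at lattice distance one from the origin. Hence $P$ is smooth and $D=P\m T$ is a simple normal crossing divisor. Put
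\[
\X=\{\lambda s_0=s_\phi\}\subset P\times\Af^1,\qquad B=D\cap\{s_\phi=0\};
\]
these are $\tilde\X_-$ and $\tilde D$ in \cite{DK}. The projection $p:\X\to P$ is an isomorphism over $T$, and $p^{-1}(D)=B\times\Af^1$.

For a cone $\tau$ with $0<\dim\tau<n$, let $O_\tau$ be the corresponding orbit, $D_\tau$ its closure, and $\xi_\tau$ the symbol of a basis of characters of $O_\tau$. Let $B_\tau$ be $B\cap D_\tau$ with its reduced structure, and let $B_\tau^\circ$ be the smooth locus of $B_\tau\cap O_\tau$. As $B$ contains no orbit, $B_\tau$ is a (possibly empty) hypersurface in $D_\tau$, and $B_\tau^\circ$ is dense in it. The letter $\rho$ will denote a ray.

Each proper face $\sigma$ of $\Delta$ has a face polynomial, whose zero scheme $Z_\sigma$ lies in a torus $T_\sigma$ of dimension $\dim\sigma$.

\begin{defn}[\cite{DK}]
(i) $\phi$ is \textbf{regular} if every $Z_\sigma$ is smooth.

(ii) $\phi$ is \textbf{tempered} if for every $\sigma$ the coordinate symbol of $T_\sigma$ vanishes in $CH^{\dim\sigma}(Z_\sigma,\dim\sigma)$.

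(iii) $\xi$ \textbf{completes} if some class in $H^n_\M(\X_\CC,\QQ(n))$ agrees with $\xi$ on $X^\lambda\cap T$ for every $\lambda$. This certainly holds if $\xi$ lifts to $\X$.
\end{defn}

If $\sigma$ is the face dual to $\tau$, then $O_\tau\cong T_\sigma\times\Gm^k$ and $B\cap O_\tau\cong Z_\sigma\times\Gm^k$ for some $k$. So for regular $\phi$ every $B_\tau$ is smooth, and for tempered $\phi$
\begin{equation}\label{temp}
\xi_\tau|_{B_\tau^\circ}=0\quad\text{for all }\tau.
\end{equation}

For a scheme $Y$ of finite type over a field of characteristic zero, let $\DM(Y)$ be the category of Beilinson motives of \cite{CD}, and write
\[
H^{a,b}(Y)=H^a_\M(Y,\QQ(b))=\Hom_{\DM(Y)}(\QQ,\QQ(b)[a]),\qquad H^m=H^{m,m}.
\]
We use the following standard facts. For (M1)--(M3) see \cite[\S\S2.4, 3.3, 14]{CD} and \cite{L1}; for (M4) see \cite{Bl1,Bl2,To}; for (M5) see \cite{Bo}.

\begin{itemize}
\item[(M1)] $H^{a,b}$ is $\Af^1$-invariant, ignores nilpotents, and injects under finite extension of the ground field. For smooth $Y$ it equals $CH^b(Y,2b-a)$.
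\item[(M2)] If $Y'\to Y$ is proper, and an isomorphism off a closed subset $S\subset Y$ with preimage $S'$, there is a long exact sequence
\[
\cdots\to H^{a,b}(Y)\to H^{a,b}(Y')\oplus H^{a,b}(S)\to H^{a,b}(S')\to H^{a+1,b}(Y)\to\cdots.
\]
By this descent property, $H^{a,b}$ is the theory computed from hyper-resolutions in \cite{DK}.
\item[(M3)] Let $i$ be the inclusion of a smooth divisor in a smooth scheme, over any base, and $j$ that of its complement. There is a Gysin triangle
\[
\QQ\to j_*\QQ\to i_*\QQ(-1)[-1]\to,
\]
compatible with restriction to open sets and with change of base. Direct image along a closed immersion commutes with every pullback.
\item[(M4)] Higher Chow groups have localization sequences. For a field $F$ one has $CH^m(F,m)=K^M_m(F)$, and $CH^b(F,l)=0$ if $b\le1$ and $l\ne b$.
\item[(M5)] If $F$ is a number field then $H^2(F)=0$. If $F$ is totally real then also $H^{1,2}(F)=0$.
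\end{itemize}

\subsection{Removing poles}

In this subsection $P$ is any smooth variety, $D=D_1+\dots+D_r$ is a simple normal crossing divisor with $D_i$ smooth, and $j:P\m D\to P$ is the inclusion. For an \emph{arbitrary} morphism $p:Y\to P$, define
\[
H^{a,b}(Y;D)=\Hom_{\DM(Y)}(\QQ,\,p^*j_*\QQ(b)[a]).
\]
These groups are contravariant in the $P$-scheme $Y$. We have $H^{a,b}(P;D)=H^{a,b}(P\m D)$, and $H^{a,b}(Y;D)=H^{a,b}(Y)$ when $p(Y)$ misses $D$.

\begin{lem}\label{seq}
Put $D'=D_1+\dots+D_{r-1}$ and $Y_r=p^{-1}(D_r)$. There is an exact sequence
\[
H^{m-2,m-1}(Y_r;D'|_{D_r})\to H^m(Y;D')\to H^m(Y;D)\xrightarrow{\ \partial\ }H^{m-1}(Y_r;D'|_{D_r}),
\]
natural in $Y$ and compatible with adding components to $D'$.
\end{lem}

\begin{proof}
Take the Gysin triangle of $D_r\m D'$ in $P\m D'$, push it forward to $P$, and apply $p^*$. Its third term is then a direct image from $Y_r$, by (M3).
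\end{proof}

For $I\subset\{1,\dots,r\}$ let $Y_I$ be the preimage of $\bigcap_{i\in I}D_i$, and let $Y_I^*\subset Y_I$ be the part lying over no other $D_i$. Delete the $D_i$ with $i\notin I$, together with their preimages, and then apply $\partial$ for each $i\in I$ in decreasing order. This defines an iterated residue
\[
\Res_I:H^m(Y;D)\to H^{m-|I|}(Y_I^*),
\]
again natural in $Y$.

\begin{prop}\label{key}
Let $a\in H^m(Y;D)$. Suppose that for each $I\neq\emptyset$ there is an open set $V_I\subset Y_I^*$ such that
\begin{itemize}
\item[(i)] $\Res_I a$ vanishes on $V_I$, and
\item[(ii)] $H^{m-|I|}(Y_I)\to H^{m-|I|}(V_I)$ is injective.
\end{itemize}
Then $a$ comes from $H^m(Y)$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.

For $I\subset\{1,\dots,r-1\}$ we have $\Res_I\partial a=\Res_{I\cup\{r\}}a$. So $\partial a$ satisfies the hypotheses for $Y_r\to D_r$, with the open sets $V_{I\cup\{r\}}$. By induction it comes from some $b\in H^{m-1}(Y_r)$. The restriction of $b$ to $Y_{\{r\}}^*$ is $\Res_{\{r\}}a$, so (i) and (ii) for $I=\{r\}$ give $b=0$.

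Thus $\partial a=0$, and $a$ comes from some $a'\in H^m(Y;D')$. For $r\notin I$ the classes $\Res_Ia'$ and $\Res_Ia$ agree on $V_I$, because $a'$ and $a$ agree away from $Y_r$. By induction $a'$ comes from $H^m(Y)$.
\end{proof}

We shall need (ii) for curves and for smooth surfaces. To a reduced curve $C$ over a number field attach the following graph. Its vertices are the geometric components and the geometric singular points, and each branch at a singular point is an edge joining that point to its component. Call $C$ \textbf{loop-free} if this graph is a forest. Say that $C$ has \textbf{totally real branches} if the points of its normalization above singular points have totally real residue fields.

\begin{lem}\label{inj}
\textup{(i)} If $C$ is loop-free or has totally real branches, then $H^2(C)\to H^2(C^\circ)$ is injective for every smooth dense open $C^\circ\subset C$.

\textup{(ii)} Let $Z$ be a curve on a smooth surface $Y$. If every component of $Z$ has a function field of the form $F(t)$, with $F$ a totally real number field, then $H^3(Y)\to H^3(Y\m Z)$ is injective.
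\end{lem}

\begin{proof}
(i) Let $\tilde C$ be the normalization, $S$ the singular set, and $\tilde S$ its preimage. Since $H^2(S)=0$, (M2) gives an exact sequence
\[
H^{1,2}(\tilde C)\oplus H^{1,2}(S)\to H^{1,2}(\tilde S)\to H^2(C)\to H^2(\tilde C).
\]
The last group injects into $H^2(C^\circ)$, as $CH^1(F,2)=0$ for fields $F$. So it suffices to show that the first arrow is onto. With totally real branches its target is zero. In the loop-free case, (M1) lets us enlarge the ground field $K$ until all components and branches are defined over it. On constant classes the arrow is then the coboundary map of the graph, with coefficients in $H^{1,2}(K)$, and for a forest this is onto.

(ii) The kernel is a quotient of $CH^2(Z,3)$. By (M4), deleting a closed point from a curve does not change $CH^2(-,3)$. So $CH^2(Z,3)$ is a sum of groups $CH^2(\Af^1_F,3)=H^{1,2}(F)=0$.
\end{proof}

\subsection{The completion theorem}

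We return to the toric situation.

\begin{thm}\label{main}
Let $\phi$ be reflexive and tempered. Assume in addition, for

\smallskip
\noindent\underline{$n=2$}: nothing;

\smallskip
\noindent\underline{$n=3$}: each curve $B_\rho$ is loop-free or has totally real branches;

\smallskip
\noindent\underline{$n=4$}: $\phi$ is regular, and each component of each curve $B_\tau$ \textup{(}$\dim\tau=2$\textup{)} has a function field of the form $F(t)$ with $F$ totally real.

\smallskip
\noindent Then $\xi$ is the restriction of a class in $H^n(\X)$. In particular $\xi$ completes.
\end{thm}

\begin{rem}
For regular $\phi$, the variety $\X$ is smooth and $p^{-1}(D)$ has simple normal crossings. One can then apply Proposition \ref{key} to the identity map of $\X$. Lemma \ref{seq} becomes the localization sequence of higher Chow groups, and the categories $\DM(Y)$ are not needed at all.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
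View $\xi$ in $H^n(P;D)$. We apply Proposition \ref{key} to $Y=\X$ and $a=p^*\xi$, which restricts to $\xi$ on $T$.

A nonempty $Y_I$ corresponds to a cone $\tau$ with $|I|$ rays, and equals $B_\tau\times\Af^1$ up to nilpotents. Take $V_I=B_\tau^\circ\times\Af^1$. On the chart $O_\tau\times\Af^{|I|}$ of $P$, with coordinates $z_i$ on the second factor, we have $\xi=\pm\,\xi_\tau\cdot\{z_1,\dots,z_{|I|}\}$, since symbols are multilinear and alternating. Hence $\Res_I\xi=\pm\xi_\tau$. By naturality $\Res_Ia$ is the pullback of $\pm\xi_\tau$, and \eqref{temp} gives condition (i).

By $\Af^1$-invariance, condition (ii) asks that $H^m(B_\tau)\to H^m(B^\circ_\tau)$ be injective, where $m=\dim O_\tau\le3$. If $m=1$, then $B_\tau=B_\tau^\circ$ is finite. If $m=2$, this is Lemma \ref{inj}(i); for $n=4$ the curve is smooth, hence loop-free. If $m=3$, then $n=4$, and $B_\tau$ is a smooth surface in which the complement of $B_\tau^\circ$ is a union of curves $B_{\tau'}$. So Lemma \ref{inj}(ii) applies.
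\end{proof}

\subsection{The hypotheses of Doran and Kerr}\label{compare}

For $n=2$, \cite[Thm.~1.7]{DK} assumes that the general fiber is smooth, which we do not need. For $n=4$ it assumes that $\phi$ is regular, that $K$ is totally real, and that the components of the closure of $Z_\sigma$ are dominated over $K$ by $\Af^1$ (if $\dim\sigma=2$) or by a point (if $\dim\sigma=1$). A nonempty curve $B_\tau$ is birational to $Z_\sigma$ in the first case and to $Z_\sigma\times\Gm$ in the second. By L\"uroth's theorem its components have function field $K(t)$, and Theorem \ref{main} applies.

For $n=3$, let $\I$ be the union of the non-smooth loci of the schemes $B\cap O_\tau$. Let $\II$ be the set of points at which some $x_i$ is regular with value $1$, and $\J$ the union of the components of $B$ not contained in $\II$.\footnote{This is the sense in which $\II$ enters the proof in \cite{DK}, where the symbol has to pull back to zero above the double points. One can also read $\J$ as the union of those whole curves $B_\rho$ which are not contained in $\II$. Corollary \ref{DKcor} and Theorem \ref{counter} hold for either reading of $\J$.} The hypotheses are (a), (b), and one of (c)(i), (c)(ii):
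\begin{itemize}
\item[(a)] The general $X^\lambda$ is smooth except for a set $\A\subset\II$ of ordinary double points, which lie on one-dimensional orbits.
\item[(b)] $\I\subset\II$ and $\I\cap\J\subset\A$.
\item[(c)(i)] To each component of $B$ which avoids $(\A\m\J)\cup(\I\m\A)$, assign the sum of the points of $\A\cap\J$ lying on it. These sums span $\QQ^{\A\cap\J}$.
\item[(c)(ii)] $K$ is totally real, and the components of $B$ are smooth and defined over $K$.
\end{itemize}

\begin{cor}\label{DKcor}
Let $n=3$, and let $\phi$ be reflexive and tempered and satisfy \textup{(a)} and \textup{(b)}. Then $\xi$ lifts to $\X$ if \textup{(c)(ii)} holds. It also lifts if no loop of any $B_\rho$ passes through a point of $\A\cap\J$.
\end{cor}

\begin{proof}
Those $x_i$ which are units at a point of $O_\tau$ form part of a basis of characters of $O_\tau$. Two things follow. A point of $\II$ on a one-dimensional orbit is the identity element of that orbit. And a component of $B_\rho$ inside $\II$ is the closure of a subtorus $\{x_i=1\}$ of $O_\rho$; there are at most two of these, they are smooth, and they meet only at the identity of $O_\rho$.

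Every singular point of $B_\rho$ belongs to $\I$. By (b), it either lies in $\A\cap\J$ or is the meeting point of two such subtori. In both cases it is $K$-rational, so under (c)(ii) the branches of $B_\rho$ are totally real. Moreover $B_\rho$ has at most one point of the second kind, and its two branches lie on different components. Hence every loop passes through $\A\cap\J$. Now apply Theorem \ref{main}.
\end{proof}

\section{\textbf{The remaining case: a loop through a double point}}

Here we prove Theorem \ref{counter}, and then show what can be saved in case (c)(i).

\subsection{Checking the hypotheses}

Put $u=x-1$ and $f=u^2-uy+y^2+y^3$, so that $\phi=(f+z^7)/xyz$. The Newton polytope of $f+z^7$ is the simplex
\[
a,b,c\ge0,\qquad 21a+14b+6c\le42.
\]
The point $(1,1,1)$ is at lattice distance one from each facet, so $\phi$ is reflexive. The edge polynomials are
\[
u^2,\quad 1+y+y^2+y^3,\quad 1+z^7,\quad x^2+y^3,\quad x^2+z^7,\quad y^3+z^7.
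\]
All are cyclotomic, and only the first has a multiple root. The facet polynomials are
\[
f,\qquad u^2+z^7,\qquad \frac{1-y^4}{1-y}+z^7,\qquad x^2+y^3+z^7.
\]
The cubic $f=0$ is parametrized by $t=u/y$:
\[
x=(1-t)(1+t^2),\qquad y=-(1-t+t^2).
\]
It has a node at $(x,y)=(1,0)$, with branches $t=\zeta^{\pm1}$, where $\zeta=e^{\pi i/3}$. All four facet curves are therefore smooth inside their tori, and temperedness can be tested in their function fields. For the last three it follows directly from the Steinberg relation. For the first,
\begin{equation}\label{steinberg}
\{x,y\}=\{x,u/t\}=\{t,x\}=\{t,1-t\}+\tfrac12\{-t^2,1+t^2\}=0.
\end{equation}

The normals $(0,1,0)$ and $(0,0,1)$ span an edge of $\Delta^\circ$ with no interior lattice point. So for any triangulation, $P$ contains the chart $P_0=\Gm\times\Af^2$ with coordinates $x,y,z$ and boundary $D=D_y+D_z$, where $D_y=\{y=0\}$ and $D_z=\{z=0\}$. The lists above show that $\I$ is the single point $\alpha=(1,0,0)$. By Bertini's theorem the general $X^\lambda$ is smooth away from $\alpha$. At $\alpha$ its tangent cone is
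\begin{equation}\label{conic}
u^2-uy+y^2=\lambda yz,
\end{equation}
which is nondegenerate for $\lambda\ne0$. Thus $\A=\I=\{\alpha\}\subset\II\cap\J$. So (a) and (b) hold, and (c)(i) holds because some component of $B$ contains $\alpha$.

\subsection{The obstruction}

In this subsection we work over $\CC$. As in \cite{DK}, we exploit the fact that a symbol extends over the locus where one of its entries is $1$.

Let $Z$ be a curve with a nonconstant unit $x$, and let $e:Z\m\{x=1\}\to Z$ be the inclusion. Pullback from the pair $(\Gm,1)$ lifts the class of $x$ to a morphism $\QQ\to e_!\QQ(1)[1]$. For a unit $g$ on $Z\m\{x=1\}$, let $\langle x,g\rangle\in H^2(Z)$ be the composite
\[
\QQ\xrightarrow{\ x\ }e_!\QQ(1)[1]\xrightarrow{\ e_!g\ }e_!\QQ(2)[2]\longrightarrow\QQ(2)[2].
\]
This is additive in $g$, and equals $\{x,g\}$ if $g$ is a unit on all of $Z$. Also $\langle x,u\rangle=0$, since it is pulled back from the Steinberg element in $H^2(\Gm)\subset K_2(\CC(x))$. Finally, suppose that $Z\subset P_0$ meets $D_y$ exactly where $x=1$. Then $\langle x,y\rangle$ maps to $\{x,y\}$ in $H^2(Z;D_y)$, because $p^*j_*\QQ$ agrees with $\QQ$ off $\{x=1\}$ and so $e_!\QQ\otimes p^*j_*\QQ=e_!\QQ$. The same holds with $z$ in place of $y$.

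Let $C\subset P_0$ be the nodal curve $\{f=z=0\}$ with the point $t=0$ removed. On $C$, each of the equations $x=1$ and $y=0$ cuts out just $\alpha$.

\begin{lem}\label{nonzero}
The class $s=\langle x,y\rangle\in H^2(C)$ is nonzero.
\end{lem}

\begin{proof}
The function $t^6$ takes the value $1$ on both branches of the node, so it is a unit on $C$. As $y^6=u^6/t^6$, we get $s=\frac16\{t^6,x\}$. The real regulator $H^2(C)\to H^1(C(\CC),\RR)$ (see \cite[\S8]{KL} for singular varieties) sends a symbol $\{g,h\}$ to the class of
\[
\eta(g,h)=\log|g|\,d\arg h-\log|h|\,d\arg g .
\]
One has $\eta(w,1-w)=dD_2(w)$, where $D_2$ is the Bloch--Wigner function. As in \eqref{steinberg}, it follows that $\eta(t,x)=d\bigl(D_2(t)+\frac12D_2(-t^2)\bigr)$. A path from $t=\bar\zeta$ to $t=\zeta$ is a loop on $C$. Since $-\zeta^2=\bar\zeta$ and $D_2(\bar w)=-D_2(w)$, the period of $s$ on this loop is $D_2(\zeta)=1.0149\ldots\neq0$.
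\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose that $\Xi\in H^3(\X)$ agrees with $\xi$ on every $X^\lambda\cap T$.

\smallskip
\emph{Step 1: $\Xi|_T=\xi$.} The difference vanishes at every complex point of $T$, and it is defined over some finitely generated field $k\subset\CC$. Evaluate it at a point whose coordinates are algebraically independent over $k$. Field extensions are injective on rational Milnor $K$-theory, so the difference vanishes in $K_3^M(k(T))$. But $H^3(T_k)$ injects into that group. Indeed, its elements are $K^M_*(k)$-linear combinations of symbols in $x,y,z$, and the coefficients can be recovered by tame symbols and specialization.

\smallskip
\emph{Step 2: a second lift, with a pole along $D_z$.} Let $\X_0=p^{-1}(P_0)$, which has equation $f+z^7=\lambda xyz$. The residue of $p^*\xi\in H^3(\X_0;D)$ along $D_y$ is pulled back from $\pm\{x,z\}\in H^2(E;D_z)$, where $E\subset D_y$ is the cuspidal curve $u^2+z^7=0$. This residue is zero, since $\langle x,z\rangle=\frac27\langle x,u\rangle=0$ on $E$. By Lemma \ref{seq}, $p^*\xi$ comes from some $\Xi'\in H^3(\X_0;D_z)$.

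Restrict the residue of $\Xi'$ along $D_z$ to $C\times\{0\}$. The result is a class in $H^2(C)$ which maps to $\pm\{x,y\}$ in $H^2(C;D_y)$. The map $H^2(C)\to H^2(C;D_y)$ is injective, as $H^{0,1}(\alpha)=0$. So this class is $\pm s$.

\smallskip
\emph{Step 3: $\Xi=\Xi'$ on $V=\X_0\cap\{z\ne0\}$.} The variety $V$ is smooth, and $V\m T=(E\m\alpha)\times\Af^1$ is the divisor of $y$. Since $E\m\alpha$ is isomorphic to an open subset of $\Af^1$, we have $H^{1,2}(V\m T)=H^{1,2}(\CC)$. So the kernel of $H^3(V)\to H^3(T)$ consists of products of a constant class with the class of a principal divisor, and these are zero. Both $\Xi$ and $\Xi'$ restrict to $\xi$ on $T$, hence they agree on $V$.

\smallskip
\emph{Step 4: moving $C$ off the boundary.} Consider the curve
\[
z^7=c^2\left(\tfrac34+2c\right),\qquad r^2=1+4c .
\]
Let $o$ be the point of its normalization above $(c,r,z)=(0,1,0)$. There $z$ vanishes to order $2$ and $c$ to order $7$. Let $S$ be a neighborhood of $o$ on which $z$ has no other zero. Writing $u_0,y_0$ for the coordinates on $C$, define functions $y$, $u$ and $x=1+u$ on $C\times S$ by
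\[
y=c+r^2y_0,\qquad u-\tfrac12y=r^3\left(u_0-\tfrac12y_0\right).
\]
Since $f=(u-\frac12y)^2+y^2(y+\frac34)$ and $f(u_0,y_0)=0$, we find
\[
\left(u-\tfrac12y\right)^2=-(y-c)^2\left(y+\tfrac34+2c\right),\qquad\text{that is,}\qquad f+z^7=\left(\tfrac32c+3c^2\right)y .
\]
Let $W\subset C\times S$ be the open set $x\neq0$; it contains $C\times\{o\}$. The function $\lambda=(\frac32c+3c^2)/xz$ is regular on $W$ and vanishes over $o$. We obtain a morphism $g:W\to\X_0$ which identifies $C\times\{o\}$ with $C\times\{0\}$ and maps the complement $W^*$ of $C\times\{o\}$ into $V$.

The class $\delta=g^*(\Xi'-\Xi)\in H^3(W;D_z)$ has residue $\pm s$ by Step 2, and vanishes on $W^*$ by Step 3. Pull $s$ back along $W\to C$. For the appropriate sign, $s\cdot\{z\}\pm\delta$ has residue zero, so it comes from $H^3(W)$. Therefore $s\cdot\{z\}\in H^3(W^*)$ extends to $W$. But $(W,C\times\{o\})$ is a smooth pair over $C$, and in its Gysin sequence $s\cdot\{z\}$ has residue $\pm2s$. This contradicts Lemma \ref{nonzero}.
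\end{proof}

\begin{rem}
The proof in \cite{DK} blows up $\{\alpha\}\times\Af^1$ and identifies the exceptional divisor with $\PP^1\times\Af^1$, so that the sections cut out by the branches of $B$ become rationally equivalent. In our example the exceptional divisor is the family of conics \eqref{conic}. At $\lambda=0$ the conic breaks into two lines, and the two branches of $C$ meet different lines. The corresponding sections are therefore not equivalent.
\end{rem}

\subsection{Away from finitely many fibers}

Where the conics stay smooth, the blow-up of \cite{DK} does give a lift, and neither (b) nor (c) is required.

\begin{prop}\label{generic}
Let $n=3$, and let $\phi$ be reflexive and tempered and satisfy \textup{(a)}. Let $U\subset\Af^1$ be a dense open set over which the singularities of the fibers are exactly the ordinary double points $\A$. Then, after a finite extension of $K$, the class $\xi$ lifts to $H^3(\X_U)$.
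\end{prop}

\begin{proof}
The blow-up $\hat\X$ of $\X_U$ along $Z=\A\times U$ is smooth. Its exceptional divisor $Q\to Z$ is a family of smooth conics, and its normal bundle $N$ has degree $-2$ on the fibers. Over each point of $\A$ the conics move in a pencil, so after enlarging $K$ a base point gives a section. Hence $Q$ is a $\PP^1$-bundle and
\[
H^3(Q)=H^3(Z)\oplus c_1(N)\cdot H^{1,2}(Z).
\]

The tame symbols of $\xi$ on $\hat\X$ vanish. Along the components of $B\times U$ this follows from \eqref{temp}. Along the part of $Q$ above $\alpha\in O_\tau$, it holds because $\xi=\pm\,\xi_\tau\cdot\{z_1,z_2\}$ and $\xi_\tau(\alpha)$ is a root of unity. By (M4), $CH^2(-,2)$ of a surface injects into the sum of the groups $K_2$ of its generic points. So localization lifts $\xi$ to a class $\hat\Xi\in H^3(\hat\X)$.

Write $\hat\Xi|_Q=a+c_1(N)\cdot b$, and subtract from $\hat\Xi$ the Gysin image of $b\in H^{1,2}(Q)$. The new class still lifts $\xi$, and its restriction to $Q$ comes from $Z$. By (M2) it descends to $\X_U$.
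\end{proof}

\end{document}
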